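\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\flow}{\mathbf{u}x+\mathbf{v}y+\mathbf{w}t}

\title{\textbf{The Genus of a KP Soliton}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
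\maketitle

\begin{abstract}
\noindent
The tropical limit of a theta function is a sum over the vertices of a Delaunay polytope. For every graph, we write this sum as a determinant and find the point of the Grassmannian whose soliton it defines. All solitons arise in this way. For $2\le k\le n-2$, the general $(k,n)$-soliton first appears in genus $\lceil (k+1)(n-k+1)/3\rceil$. If arbitrary limits of theta function solutions are allowed, then the smallest genus is $\lceil (k(n-k)+2n)/4\rceil$, with two exceptions, and that genus suffices for every $(k,n)$-soliton. Earlier constructions use genus $k(n-k)$.
\end{abstract}

\section{Introduction}
\label{sec1}

Algebraic geometry offers two large families of solutions to the {\em Kadomtsev-Petviashvili (KP) equation}
\begin{equation}\label{eq:KP}
(4p_t-6pp_x-p_{xxx})_x \,=\, 3p_{yy}.
\end{equation}
The first comes from curves. By Krichever \cite{Kr}, a smooth complex curve of genus $g$, with a marked point and a local coordinate, determines vectors $\mathbf u,\mathbf v,\mathbf w\in\CC^g$ such that
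\begin{equation}\label{eq:krichever}
p\,=\,2\,\partial_x^2\log\theta(\flow+\bd\,|\,B)+{\rm const}
\end{equation}
solves (\ref{eq:KP}) for all $\bd\in\CC^g$. Here $B$ is the Riemann matrix and $\theta(\mathbf z\,|\,B)=\sum_{\bc\in\ZZ^g}\exp[\frac12\bc^TB\bc+\bc^T\mathbf z]$. We call (\ref{eq:krichever}) a {\em Krichever solution of genus $g$}.

The second family comes from Grassmannians \cite{Ko}. Set $\xi(\zeta)=\zeta x+\zeta^2y+\zeta^3t$. Distinct numbers $\kappa_1,\ldots,\kappa_n\in\CC$ and a $k\times n$ matrix $A$ of rank $k$, with maximal minors $A_I$, define the {\em $(k,n)$-soliton}
\begin{equation}\label{eq:soliton}
p_A=2\,\partial_x^2\log\tau_A,\qquad
\tau_A=\sum_{|I|=k}A_I\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)\cdot\exp\Bigl[\sum_{i\in I}\xi(\kappa_i)\Bigr].
\end{equation}
We identify $A$ with its row span in ${\rm Gr}(k,n)$.

Agostini, Fevola, Mandelshtam and Sturmfels \cite[Theorem 3]{AFMS} proved that a tropical degeneration turns $\theta$ into a finite sum $\theta_{\mathcal C}$ over a Delaunay set $\mathcal C$. They also gave an algorithm that builds a soliton from a nodal curve and a divisor, and they asked how the two constructions are related. Ichikawa \cite{I1,I2} computed the coefficients of $\theta_{\mathcal C}$ and showed that it solves the KP hierarchy. The matrix $A$ behind $\theta_{\mathcal C}$ was described for irreducible curves in \cite{FM} and for banana graphs in \cite{ACFM}. In the other direction, Abenda and Grinevich \cite{AG1,AG2} obtained all totally nonnegative solitons by degenerating M-curves; see also \cite{IK,Ko2}. For general $A$, these constructions use genus $k(n-k)$. That is optimal if the curve is fixed and only the divisor depends on $A$.

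We sharpen the degeneration theorem of \cite{AFMS} by finding $A$ for every graph, and we prove a converse with optimal genus. Let $2\le k\le n-2$ and fix any $\kappa$. For general $A$, the smallest genus in which $p_A$ is a tropical limit is
\begin{equation}\label{eq:third}
g_{\rm trop}(k,n)\,=\,\Bigl\lceil \frac{(k+1)(n-k+1)}{3}\Bigr\rceil .
\end{equation}
We then drop all hypotheses on the degeneration, and ask only that a sequence of Krichever solutions converges to $p_A$ on some open subset of $\CC^3$. The smallest genus becomes
\begin{equation}\label{eq:quarter}
g_{\min}(k,n)\,=\,\Bigl\lceil \frac{k(n-k)+2n}{4}\Bigr\rceil,
\quad\text{except that}\quad g_{\min}(4,10)=g_{\min}(6,10)=12.
\end{equation}
Moreover, every $(k,n)$-soliton is such a limit in this genus. Our curves are complex, and we make no claim that the approximating solutions are real or regular.

\begin{example}[$k=6$, $n=9$]
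The kernel of a general $6\times 9$ matrix defines nine points in $\PP^2$. They lie on a unique cubic, which is smooth. Gluing this cubic to $\PP^1$ at $\kappa_1,\ldots,\kappa_9$ gives a curve of genus $9$ whose smoothings approximate $p_A$. No sequence of curves of smaller genus does so. A tropical limit has rational components only. For this we replace the cubic by a rational quartic through the nine points, with one of its three nodes resolved. The genus is now $10$, which is again optimal. For comparison, $k(n-k)=18$.
\end{example}

The paper proceeds as follows. In Section \ref{sec2} we derive the determinantal formula (Theorem \ref{thm:det}) and match it with the algorithm of \cite{AFMS}. Section \ref{sec3} solves an interpolation problem for nodal rational curves. This leads in Section \ref{sec4} to Theorem \ref{thm:trop}, which establishes (\ref{eq:third}). Section \ref{sec5} studies limits of commuting differential operators. In Section \ref{sec6} we express the smallest genus of any soliton in terms of projective geometry (Theorem \ref{thm:genus}). Formula (\ref{eq:quarter}) is deduced in Theorem \ref{thm:min}, using the interpolation theorem of Atanasov, Larson and Yang \cite{ALY}.

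\section{Graphs and Determinants}
\label{sec2}

Consider a flat family of projective curves over a disc with coordinate $\e$. The fibers are smooth of genus $g$ for $\e\ne0$, and the special fiber $X$ is nodal with rational components $X_0,X_1,\ldots$. Let $\Gamma$ be its dual graph, with vertices $0,1,\ldots$ and edge set $E$. On the normalization of each component we fix an affine coordinate $\zeta$ that is finite at the nodes. Each half-edge $i$ of $\Gamma$ then has a coordinate $\kappa_i$. The marked point $P$ specializes to the point $\zeta=\infty$ of $X_0$, and the local coordinate $z$ specializes to $1/\zeta$.

Orient $\Gamma$, and let $e^-$ and $e^+$ be the half-edges at the tail and head of $e$. Near the node $e$, the family is $\eta^+\eta^-=\gamma_e\e^{\ell_e}$, where $\gamma_e\in\CC^*$ and $\eta^\pm$ agrees to first order with $\zeta-\kappa_{e^\pm}$ on its branch of $X$. We identify $\ZZ^g$ with $H_1(\Gamma,\ZZ)\subset\ZZ^E$, and we set $c_{e^\pm}=\pm c_e$ for $\bc\in\ZZ^E$.

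The normalized differential attached to a cycle $\bc$ specializes on $X_v$ to $\sum_{i\text{ at }v}c_i\,d\log(\zeta-\kappa_i)$. Near the node $e$, it differs from $c_e\,d\log\eta^+$ by the differential of a function that is $O(|\eta^+|+|\eta^-|)$. Integrating gives the known asymptotics \cite[Theorem 3.3]{I2}
\begin{equation}\label{eq:periods}
\exp[\bc^TB_\e\bc']\,\sim\,\beta(\bc,\bc')\prod_{e}(\gamma_e\e^{\ell_e})^{c_ec'_e},
\qquad \beta(\bc,\bc')=\prod(\kappa_j-\kappa_i)^{c_ic'_j}.
\end{equation}
The last product is over ordered pairs of distinct half-edges at a common vertex. Expanding at $P$ gives, in the limit,
\begin{equation}\label{eq:flow}
\bc^T(\flow)\,=\,\sum_{i\text{ at }0}c_i\,\xi(\kappa_i).
\end{equation}
Thus $B_\e=(\log\e)\,Q+R+o(1)$ for $\e\to0^+$, where $\bc^TQ\bc=\sum_e\ell_ec_e^2$. Let $\ba$ lie in the Voronoi cell of $Q$. By \cite[Theorem 3]{AFMS}, whose parameter is our $-1/\log\e$, the function $\theta(\mathbf z-(\log\e)Q\ba\,|\,B_\e)$ converges to
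$$\theta_{\mathcal C}(\mathbf z)=\sum_{\bc\in\mathcal C}\exp\bigl[\tfrac12\bc^TR\bc+\bc^T\mathbf z\bigr],\qquad
\mathcal C=\{\bc\in\ZZ^g:\bc^TQ\bc=2\bc^TQ\ba\}.$$
If $\tau=\theta_{\mathcal C}(\flow+\bd)$ is not identically zero, then we call $2\partial_x^2\log\tau$ a {\em tropical limit of genus $g$}.

The Voronoi cell is the orthogonal projection of the cube $[-\frac12,\frac12]^E$ to $H_1(\Gamma,\RR)$; see \cite[\S 5]{OS} and the proof of \cite[Proposition 4]{AFMS}. Lift $\ba$ to a point $(s_e)$ in the cube, and reorient the edges so that all $s_e\ge0$. Then $\bc^TQ\bc-2\bc^TQ\ba=\sum_e\ell_ec_e(c_e-2s_e)$ is a sum of nonnegative terms. Hence $\mathcal C$ consists of the cycles in $\{0,1\}^E$ that are supported on $E_\ba=\{e:s_e=\frac12\}$. Every orientation and every subset of $E$ occurs for some $\ba$.

We now attach linear algebra to the oriented graph. Let $T$ be the $E\times E$ matrix with
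$$T_{ef}=\frac1{\kappa_{e^+}-\kappa_{f^-}}\ \text{ if the head of $e$ is the tail of $f$},\qquad T_{ef}=0\ \text{ otherwise}.$$
Let $K_v(\zeta)$ be the product of $\zeta-\kappa_{e^-}$ over the edges $e$ leaving $v$. Given $\lambda\in\CC^E$ and an edge $e$ from $v$ to $v'$, put $\mu_e=\lambda_eK_v'(\kappa_{e^-})/K_{v'}(\kappa_{e^+})$. Let $n$ be the valence and $k$ the outdegree of the vertex $0$. The space $\cP=\bigoplus_{v\ne0}\CC[\zeta]_{<{\rm outdeg}(v)}$ has dimension $|E|-k$. An element $f$ of $\CC^n\oplus\cP$ assigns a value $f_i$ to each half-edge $i$: a coordinate in $\CC^n$ if $i$ is at $0$, and the value at $\kappa_i$ of the relevant polynomial otherwise. Define
$$\Phi:\CC^n\oplus\cP\to\CC^E,\qquad f\mapsto(f_{e^-}+\mu_ef_{e^+})_{e\in E}.$$

\begin{theorem}\label{thm:det}
There is a character $\chi:\ZZ^g\to\CC^*$ with the following property. Given $\bd\in\CC^g$, choose $\lambda\in(\CC^*)^E$ with $\lambda^\bc=\chi(\bc)\exp[\bc^T\bd]$ for all cycles $\bc$, and then replace $\lambda_e$ by $0$ for $e\notin E_\ba$. We have
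\begin{equation}\label{eq:det}
\theta_{\mathcal C}(\bd)\,=\,\det\bigl(I+{\rm diag}(\lambda)\,T\bigr).
\end{equation}
The function $\tau$ is nonzero if and only if $\Phi$ is surjective and $\Phi|_\cP$ is injective. In that case, the tropical limit is the $(k,n)$-soliton whose parameters are the $\kappa_i$ on $X_0$ and whose matrix is the induced map $A:\CC^n\to\CC^E/\Phi(\cP)\cong\CC^k$.
\end{theorem}

For a graph with one vertex, (\ref{eq:det}) is the classical $g$-soliton formula \cite[Chapter IIIb]{Mu}. Determinantal equations for theta divisors of nodal curves go back to Beauville \cite{Be}; see also \cite{Al}.

\begin{proof}
We move the components apart by setting $\tilde\kappa_i=\kappa_i+mv$ for $i$ at the vertex $v$, where $m\gg0$. For $\bc,\bc'\in\ZZ^E$, let $\beta_m(\bc,\bc')$ be the product of $(\tilde\kappa_j-\tilde\kappa_i)^{c_ic'_j}$ over all ordered pairs of distinct half-edges. This pairing is symmetric. Order $E$ and put
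$$\varphi_m(\bc)=\prod_e(\tilde\kappa_{e^+}-\tilde\kappa_{e^-})^{-c_e}\,\beta_m(e,e)^{c_e(c_e-1)/2}\prod_{e<f}\beta_m(e,f)^{c_ec_f}.$$
Then $\varphi_m(\bc+\bc')=\varphi_m(\bc)\varphi_m(\bc')\beta_m(\bc,\bc')$. For $\bc\in\{0,1\}^E$, Cauchy's determinant formula says that $\varphi_m(\bc)$ is the principal minor indexed by $\bc$ of the matrix $(1/(\tilde\kappa_{e^+}-\tilde\kappa_{f^-}))$. This matrix tends to $T$ as $m\to\infty$.

Up to sign, $\varphi_m(\bc)=\prod_{i<j}(\tilde\kappa_j-\tilde\kappa_i)^{c_ic_j}$. For a cycle, the $c_i$ sum to zero at each vertex, so all powers of $m$ cancel. On cycles, $\beta_m$ therefore tends to $\beta$, and $\varphi_m$ has a finite nonzero limit $\varphi$. By (\ref{eq:periods}), the function
$$\chi(\bc)=\exp\bigl[\tfrac12\bc^TR\bc\bigr]\cdot\varphi(\bc)^{-1}\prod_e\gamma_e^{-c_e(c_e-1)/2}$$
is a character. So the term of $\theta_{\mathcal C}(\bd)$ indexed by $\bc$ is $\lambda^\bc$ times the principal minor of $T$ indexed by $\bc$. Such a minor vanishes unless $\bc$ is a cycle, because of the block structure of $T$. This proves (\ref{eq:det}).

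Compose $\Phi$ with the map $\CC[\zeta]_{<k}\to\CC^n$, $f\mapsto(\exp[\xi(\kappa_i)]f(\kappa_i))_i$, on its first summand. The source now has a Lagrange basis indexed by the tails of the edges. At $x=y=t=0$, the resulting square matrix is conjugate to $I+{\rm diag}(\lambda)T$ by ${\rm diag}(K_v'(\kappa_{e^-}))$. For arbitrary $x,y,t$, divide the row of each edge $e$ leaving $0$ by $\exp[\xi(\kappa_{e^-})]$. We get the same matrix with $\lambda$ rescaled as prescribed by (\ref{eq:flow}). Hence the determinant is $\tau$, up to an exponential factor.

This determinant vanishes if one of the two conditions on $\Phi$ fails. Otherwise it is a nonzero constant times $\det\bigl(A\cdot(\exp[\xi(\kappa_i)]\kappa_i^j)_{i,\,0\le j<k}\bigr)$, which equals $\tau_A$ by the Cauchy-Binet formula. It is nonzero, being the Wronskian of $k$ linearly independent functions.
\end{proof}

The theorem answers the question at the end of \cite{AFMS}. Let $\ba$ be a vertex of the Voronoi cell, so that we can take $E_\ba=E$. The equations $f_{e^-}+\mu_ef_{e^+}=0$ define a line bundle $L$ on $X$, of degree ${\rm outdeg}(v)-1$ on $X_v$. Let $D$ be a divisor of $\omega_X\otimes L^{-1}$ supported on smooth points. Its degree on $X_v$ is ${\rm indeg}(v)-1$.

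\begin{corollary}
Algorithm 27 of \cite{AFMS} succeeds on the input $(X,P,D)$ if and only if $\tau\ne0$. Its output is then the matrix $A$, up to row operations.
\end{corollary}

\begin{proof}
Given a linear form $(r_e)$ on $\CC^E$, set $\rho_{e^-}=r_e$ and $\rho_{e^+}=\mu_er_e$. By the residue theorem, the form annihilates $\Phi(\cP)$ exactly when the differentials $\sum_{i\text{ at }v}\rho_i\,d\zeta/(\zeta-\kappa_i)$ define a section of $\omega_X\otimes L^{-1}$ away from $P$. The row span of $A$ thus consists of the residue vectors on $X_0$ of such sections. By \cite[Lemma 26]{AFMS}, this is the row span of the output.

The algorithm tests two conditions on $Y=\bigcup_{v\ne0}X_v$ and $Z=Y\cap X_0$. The condition $H^0(Y,D-Z)=0$ says that no nonzero form annihilates the image of $\Phi$. The condition $H^1(Y,D)=0$ says, by Serre duality, that $H^0(Y,L(-Z))=\ker\Phi|_\cP$ is zero.
\end{proof}

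Every nodal curve can be smoothed, and $\ba$ and $\bd$ are arbitrary. Hence all oriented connected graphs, all positions of the nodes, and all vectors $\mu\in\CC^E$ occur in Theorem \ref{thm:det}. Note that $\ker A$ is the projection of $\ker\Phi$ to $\CC^n$.

\begin{proposition}\label{prop:all}
The tropical limits are exactly the solitons. Every $(k,n)$-soliton is a tropical limit of genus $k(n-k)$.
\end{proposition}

\begin{proof}
Reorder the columns so that $\ker A$ is given by equations $f_i=\sum_{j>k}m_{ij}f_j$ for $i\le k$. Take the graph with edges $0\to i$, $i\to j$ and $j\to0$ for $1\le i\le k<j\le n$. It has genus $k(n-k)$. Set $\mu_e=-1$ on the edges at $0$. In an element of $\ker\Phi$, the polynomial at $j$ is the constant $f_j$. The polynomial at $i$ is determined by its $n-k$ values $-\mu_{ij}f_j$, and $f_i$ is its value at one further point. So $\Phi|_\cP$ is injective and $\ker\Phi$ has dimension $n-k$, which makes $\Phi$ surjective. The Lagrange coefficients are nonzero, so suitable $\mu_{ij}$ give the prescribed $m_{ij}$.
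\end{proof}

\section{Interpolation with Nodes}
\label{sec3}

To lower the genus, we replace the complete bipartite graph in the last proof by a single vertex with loops. Throughout this section,
$$r=n-k,\qquad k,r\ge2,\qquad h=\lceil(k-2)(r-2)/3\rceil.$$
Choose distinct points $q_1,\ldots,q_n,\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h$ in $\CC$ and scalars $c_i,\lambda_s\in\CC^*$. Put
$$V=\{f\in\CC[\zeta]_{<r+h}\,:\,f(\alpha_s)=\lambda_sf(\beta_s)\text{ for }s=1,\ldots,h\}.$$
The next result says that a rational curve of degree $r+h-1$ with $h$ nodes can be mapped through $n$ general points of $\PP^{r-1}$.

\begin{theorem}\label{thm:interp}
A general subspace in ${\rm Gr}(r,n)$ has the form $\{(c_if(q_i))_{i}:f\in V\}$, with $\dim V=r$.
\end{theorem}

We use the following fact \cite[Theorem 2.1 and Remark 2.2]{CGG}, \cite{La}. For $a,b\ge1$, the polynomials of bidegree at most $(a,b)$ that are singular at $j$ general points form a space of dimension $\max\{0,(a+1)(b+1)-3j\}$, unless $\{a,b\}=\{2,2m\}$ and $j=2m+1$.

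\begin{proof}
Let $S(\zeta)=\prod_i(\zeta-q_i)\prod_s(\zeta-\alpha_s)(\zeta-\beta_s)$ and $\mu_s=-\lambda_sS'(\beta_s)/S'(\alpha_s)$. Put
$$W=\{w\in\CC[\eta]_{<k+h}\,:\,w(\beta_s)=\mu_sw(\alpha_s)\text{ for }s=1,\ldots,h\}.$$
For $w\in W$ and any $f\in\CC[\zeta]_{<r+h}$, the residues of $fw/S$ sum to zero. This reads
\begin{equation}\label{eq:res}
\sum_i\frac{f(q_i)w(q_i)}{S'(q_i)}\,=\,-\sum_s\bigl(f(\alpha_s)-\lambda_sf(\beta_s)\bigr)\frac{w(\alpha_s)}{S'(\alpha_s)}.
\end{equation}
For $\lambda=0$, and hence for general parameters, $V$ and $W$ have dimensions $r$ and $k$, and both inject into $\CC^n$. We thus have a rational map from the parameter space to ${\rm Gr}(r,n)$. By (\ref{eq:res}), the vectors $(w(q_i)/c_iS'(q_i))_i$ form the annihilator of our subspace. So the cotangent space of the Grassmannian is $V\otimes W$, which we regard as a space of polynomials $F(\zeta,\eta)$.

Suppose that the map is not dominant. For general parameters, some nonzero $F\in V\otimes W$ then annihilates the image of its differential. Varying $c_i$ and $q_i$ gives $F(q_i,q_i)=F_\zeta(q_i,q_i)=0$. If we vary $\lambda_s$, $\alpha_s$ or $\beta_s$, then the variation $\dot f$ of $f\in V$ satisfies
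$$\dot f(\alpha_s)-\lambda_s\dot f(\beta_s)\,=\,f(\beta_s),\quad -f'(\alpha_s)\quad\text{or}\quad\lambda_sf'(\beta_s),$$
respectively. By (\ref{eq:res}), we get $F(\beta_s,\alpha_s)=F_\zeta(\alpha_s,\alpha_s)=F_\zeta(\beta_s,\alpha_s)=0$. Together with the equations of $V$ and $W$, this shows that $F(\zeta,\zeta)$ and $F_\zeta(\zeta,\zeta)$ vanish at all $n+2h$ roots of $S$. Their degrees are at most $n+2h-2$, so both are zero.

Hence $F=(\zeta-\eta)^2G$, where $G$ has bidegree at most $(h+a,h+b)$ for $a=r-3$ and $b=k-3$. If $a$ or $b$ is negative, then $h=0$, and this is absurd. So let $a,b\ge0$. The condition $F\in V\otimes W$ becomes
\begin{equation}\label{eq:G}
\begin{aligned}
(\eta-\alpha_s)^2\,G(\alpha_s,\eta)&=\lambda_s\,(\eta-\beta_s)^2\,G(\beta_s,\eta),\\
(\zeta-\beta_s)^2\,G(\zeta,\beta_s)&=\mu_s\,(\zeta-\alpha_s)^2\,G(\zeta,\alpha_s).
\end{aligned}
\end{equation}
These identities force $G$ to be singular at $(\alpha_s,\beta_s)$ and at $(\beta_s,\alpha_s)$. Computing $G(\alpha_s,\alpha_s)$ from each of them, we also find
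\begin{equation}\label{eq:second}
G_{\zeta\zeta}(\alpha_s,\beta_s)=\lambda_s\mu_s\,G_{\eta\eta}(\beta_s,\alpha_s).
\end{equation}

We now fix general $\alpha_s,\beta_s$, degenerate the pairs $(\lambda_s,\mu_s)$, and take a nonzero limit $G_0$ of the rescaled polynomials $G$. For each $s$, we use one of two degenerations.
\begin{itemize}
\item[(I)] Let $\lambda_s,\mu_s\to0$. Then $(\zeta-\alpha_s)(\eta-\beta_s)$ divides $G_0$.
\item[(II)] Let $(\lambda_s,\mu_s)=(\delta^2,\delta^{-1})$ with $\delta\to0$. Then $(\zeta-\alpha_s)(\eta-\alpha_s)$ divides $G_0$.
\end{itemize}
Removing these factors leaves a nonzero polynomial $H$ of bidegree at most $(a,b)$. In case (I), it is singular at $(\beta_s,\alpha_s)$. In case (II), the two singular points of $G_0$ and the limit of (\ref{eq:second}) give
\begin{equation}\label{eq:II}
H(\alpha_s,\beta_s)=H_\zeta(\alpha_s,\beta_s)=H(\beta_s,\alpha_s)=0.
\end{equation}

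Letting $\lambda\to0$ realizes (I) for all $s$. Since $3h\ge(a+1)(b+1)$, the fact quoted above yields a contradiction, unless $ab=0$ or $\{a,b\}=\{2,2m\}$.

In the remaining cases we have $h\le n$. The $h$ ratios $\prod_i(\beta_s-q_i)/(\alpha_s-q_i)$ are then algebraically independent functions of the $q_i$, because the functions $1/(q-\beta_s)-1/(q-\alpha_s)$ are linearly independent. So $\lambda$ and $\mu$ are independent parameters. Having a nonzero solution is a closed condition, and hence (\ref{eq:G}) has one for all $\lambda$ and $\mu$. This makes (II) available. The system is symmetric under exchanging $(\zeta,\alpha,\lambda)$ with $(\eta,\beta,\mu)$, so we may assume $b=0$ or $(a,b)=(2,2m)$ with $m\ge1$.

If $b=0$, then we use (II) for all $s$. The univariate polynomial $H$ has $3h>a$ roots with multiplicity, a contradiction.

If $(a,b)=(2,2m)$, then $h=2m+1$. We use (I) for $s\le2m$ and (II) for $s=h$. The polynomials of bidegree $(1,m)$ through the first $2m$ points $(\beta_s,\alpha_s)$ form a pencil $\langle H_1,H_2\rangle$. Those of bidegree $(2,2m)$ that are singular there form a space of dimension three, which must be spanned by $H_1^2,H_1H_2,H_2^2$. Thus $H=H_2^2\cdot u(\phi)$, where $\phi=H_1/H_2$ and $u$ is a polynomial of degree at most two.

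We claim that $\phi_\zeta\not\equiv0$ and $\phi(\zeta,\eta)\not\equiv\phi(\eta,\zeta)$. Both conditions are open. They hold if we put $m$ general points on each of the lines $\zeta=0$ and $\zeta=1$. Indeed, we then still have a pencil, and $\phi=\zeta v_1(\eta)/((\zeta-1)v_0(\eta))$ with general $v_0,v_1$ of degree $m$. Since $(\alpha_h,\beta_h)$ is general, (\ref{eq:II}) now says that $u$ has a double root at $\phi(\alpha_h,\beta_h)$ and another root at $\phi(\beta_h,\alpha_h)$. So $u=0$, which is the final contradiction.
\end{proof}

\section{The Tropical Genus}
\label{sec4}

For a lower bound, we must recover $A$ from the function $p_A$. We recall some facts from \cite[Chapter 1]{Ko}. Write $\partial=\partial_x$. The KP equation is the compatibility condition for the {\em Lax operators}
\begin{equation}\label{eq:lax}
\partial_y-\partial^2-p\qquad\text{and}\qquad\partial_t-\partial^3-\tfrac32p\,\partial-\tilde p.
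\end{equation}
Let $\cW$ be the monic operator of order $k$ in $\partial$ that annihilates the $k$ functions $\sum_jA_{ij}\exp[\xi(\kappa_j)]$. Conjugation by $\cW$ takes $\partial_y-\partial^2$ and $\partial_t-\partial^3$ to Lax operators for $p_A$. These annihilate the {\em wave function} $\psi=\cW\exp[\xi(\zeta)]$. Suppose $\tau_A(0)\ne0$. Then $\psi_j(\zeta)=\partial^j\psi|_{x=y=t=0}$ is a monic polynomial of degree $k+j$, and $\psi_0,\psi_1,\ldots$ is a basis of
$$U_A=\{f\in\CC[\zeta]\,:\,(f(\kappa_1),\ldots,f(\kappa_n))\in\ker A\}.$$

\begin{lemma}\label{lem:unique}
Suppose that $(\kappa,A)$ and $(\kappa',A')$, possibly of different formats, define the same soliton, and that $\tau_A(0)\ne0$. Then $U_{A'}=\rho\,U_A$ for a rational function $\rho$.
\end{lemma}

\begin{proof}
The soliton is holomorphic at the origin, so $\tau_{A'}(0)\ne0$ as well. Let $x\to\infty$ along a general ray in $\CC$. After row operations on $A$, the dominant exponentials of the $k$ functions above have distinct indices. These form a set $I$, and the coefficients of $\cW$ tend to those of $q(\partial)=\prod_{i\in I}(\partial-\kappa_i)$. Hence $\psi/q(\zeta)=\exp[\xi(\zeta)]\sum_{j\ge0}s_j\zeta^{-j}$, where $s_0=1$ and all other $s_j$ tend to zero. The first Lax equation reads $2\partial s_{j+1}=(\partial_y-\partial^2-p_A)s_j$. So the $s_j$ are determined by $p_A$, and $\psi'$ is a rational function of $\zeta$ times $\psi$.
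\end{proof}

\begin{theorem}\label{thm:trop}
Let $2\le k\le n-2$, and fix distinct $\kappa_1,\ldots,\kappa_n\in\CC$. For general $A\in{\rm Gr}(k,n)$, the smallest genus in which $p_A$ is a tropical limit equals $\lceil(k+1)(n-k+1)/3\rceil$. It is attained with a Delaunay polytope that is the product of a hypersimplex and a cube.
\end{theorem}

\begin{proof}
Take $r$ and $h$ as in Section \ref{sec3}. Let $\Gamma$ have two vertices, with $k$ edges $0\to1$, with $r$ edges $1\to0$, and with $h$ loops at $1$. Its genus is $n-1+h=\lceil(k+1)(r+1)/3\rceil$. Place the half-edges on $X_1$ at the points $q_i,\alpha_s,\beta_s$. For suitable nonzero constants $\mu_e$, the kernel of $\Phi$ is isomorphic to $V$, and it projects to $\CC^n$ by $f\mapsto(c_if(q_i))_i$. Theorems \ref{thm:det} and \ref{thm:interp} show that a general $A$ arises. The cycles in $\{0,1\}^E$ are the vertices of $\Delta(k,n)\times[0,1]^h$.

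Conversely, let $p_A$ be a tropical limit of genus $g$, where all $A_I\ne0$ and $\tau_A(0)\ne0$. After contracting components, which does not affect the limit, all vertices $v\ne0$ have valence at least three. Let $m$ be the number of vertices, and let $(\kappa',A')$ be the data from Theorem \ref{thm:det}.

The ring $\{f\in\CC[\zeta]:fU_A\subset U_A\}$ consists of the polynomials that are constant on each connected component of the matroid of $A$. By Lemma \ref{lem:unique}, the matrix $A'$ gives the same ring. So $\kappa_1,\ldots,\kappa_n$ occur among the $\kappa'_j$, and they form a connected component for $A'$. If $m=1$, then all components have at most two elements. Therefore $m\ge2$. Furthermore, $U_A$ is obtained from $U_{A'}$ by dividing by the greatest common divisor. Thus $A$ is determined by $p_A$, and it is a constructible function of the node coordinates and of $\lambda$.

We count parameters in (\ref{eq:det}). A M\"obius transformation on $X_v$, for $v\ne0$, multiplies $T$ on both sides by diagonal matrices, and these can be absorbed into $\lambda$. Rescaling $\lambda$ by a coboundary leaves the determinant unchanged, so $\lambda$ contributes at most $g$ parameters. Finally, $n$ coordinates on $X_0$ are fixed. Since $|E|=g+m-1$, the total is at most
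$$2|E|-3(m-1)-n+g\,=\,3g+1-m-n\,\le\,3g-1-n.$$
For each $g$, there are finitely many graphs, orientations and sets $E_\ba$. A general $A$ therefore requires $k(n-k)\le3g-1-n$. This is the inequality $3g\ge(k+1)(n-k+1)$.
\end{proof}

\section{Commuting Operators}
\label{sec5}

We turn to arbitrary sequences of Krichever solutions. Nothing will be assumed about the curves or the higher KP flows. The information must therefore be extracted from the functions $p(x,y,t)$, and we do this with differential operators.

Let $p$ be a KP solution that is holomorphic at the origin. Commutation of the operators (\ref{eq:lax}) expresses $\tilde p_x$ and $\tilde p_y$ as differential polynomials in $p$. So $\tilde p$ is unique up to a function of $t$. If we normalize $\tilde p(0,0,t)=0$, then its Taylor coefficients are polynomials in those of $p$. Let $\cD(p)$ be the algebra of operators in $\CC[[x,y,t]][\partial]$ that commute with both Lax operators. It does not depend on the normalization.

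The algebra $\cD(0)$ is the Weyl algebra generated by $\partial$ and $M=x+2y\partial+3t\partial^2$. To see this, give $x,y,t,\partial$ the weights $1,2,3,-1$. Homogeneous components of an element of $\cD(0)$ lie in $\cD(0)$. Each is determined by its restriction to $y=t=0$, so it is a polynomial in $M$ and $\partial$. The order of $\sum c_{ij}M^i\partial^j$ is the largest $2i+j$ that occurs. An element of order at most $N$ thus has only finitely many components, all of weight at most $N/2$.

\begin{lemma}\label{lem:compact}
Suppose $p_\nu\to p$ coefficientwise. Let $\cE_\nu\subset\cD(p_\nu)$ be subspaces of a fixed finite dimension, consisting of operators of order at most $N$. Along a subsequence, the $\cE_\nu$ have bases that converge coefficientwise to linearly independent elements of $\cD(p)$.
\end{lemma}

\begin{proof}
Write an operator of order at most $N$ as a sum $D=\sum_{w\ge-N}D_w$ of homogeneous components. Each $D_w$ lies in a finite-dimensional space. The equations of $\cD(p)$ are
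$$[\partial_y-\partial^2,D]=[p,D],\qquad[\partial_t-\partial^3,D]=[\tfrac32p\,\partial+\tilde p,\,D].$$
They express $[\partial_y-\partial^2,D_w]$ and $[\partial_t-\partial^3,D_w]$ through components of smaller weight. For $w>N$, these two commutators determine $D_w$, by our description of $\cD(0)$. Hence every component of $D$ is a linear function of the truncation $\sum_{w\le N}D_w$, with coefficients that are polynomials in the Taylor coefficients of $p$. Now choose a subsequence along which the truncations of the $\cE_\nu$ converge in a finite-dimensional Grassmannian.
\end{proof}

The algebra $\cD(p_A)$ is not commutative. The next lemma shows that a large commuting subspace must nevertheless act on $\psi$ by scalars. The use of leading forms follows Dixmier \cite{Di}.

\begin{lemma}\label{lem:rigid}
Let $\tau_A(0)\ne0$ and $N\ge2g+2$. Let $\cE\subset\cD(p_A)$ be a space of commuting operators of order at most $N$, with $\dim\cE=N+1-g$. Then each $D\in\cE$ satisfies $D\psi=\rho(\zeta)\psi$ for a polynomial $\rho$, which is nonzero if $D\ne0$.
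\end{lemma}

\begin{proof}
Put $K(\zeta)=\prod_{i=1}^n(\zeta-\kappa_i)$. Since $K(\partial)$ annihilates the kernel of $\cW$, the quotient $K(\partial)\cW^{-1}$ is a differential operator. For $D\in\cD(p_A)$, consider the pseudodifferential operator $\hat D=\cW^{-1}D\cW$. Then $K(\partial)\hat D$ is a differential operator, and it lies in $\cD(0)$. So $\hat D$ is a finite sum $\sum_iM^i\rho_i(\partial)$ with rational functions $\rho_i$.

Give $\partial$ degree $1$ and $M$ a real degree $\sigma\ge2$. For $\sigma=2$, the degree of $\hat D$ is the order of $D$. Leading forms lie in the commutative ring $\CC[M,\zeta^{\pm1}]$, and they are multiplicative. If $f$ is the leading form of $\hat D$, then $\zeta^nf^j$ is that of $K(\partial)\hat D^j\in\cD(0)$. It is a polynomial for all $j$, so $f$ is a polynomial. The leading forms $f_1,f_2$ of two commuting operators have zero Jacobian determinant. If their degrees $d_1,d_2$ are positive integers, then Euler's identity shows that $f_1^{d_2}$ and $f_2^{d_1}$ are proportional.

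Take $\sigma=2$. Elements of $\cE$ of equal order have proportional leading forms. Hence at most $g$ of the orders $0,\ldots,N$ are missing from $\cE$. As $N\ge2g+2$, there are $D_1,D_2\in\cE$ of consecutive positive orders $d$ and $d+1$. Suppose that $M$ appears in $\hat D_1$ or $\hat D_2$. Increase $\sigma$, if necessary, until $M$ first appears in one of their leading forms. The degrees are still $d$ and $d+1$. By unique factorization, both forms are scalar multiples of powers of a homogeneous polynomial of degree $1$. Such a polynomial cannot involve $M$, a contradiction.

Thus $\hat D_1$ is a nonconstant function of $\partial$. Every $\hat D$ with $D\in\cE$ commutes with it, and comparing the highest powers of $M$ shows that $\hat D=\rho(\partial)$. Since $K\rho^j$ is a polynomial for all $j$, so is $\rho$. Finally, $D\psi=\cW\rho(\partial)\exp[\xi(\zeta)]=\rho(\zeta)\psi$.
\end{proof}

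\section{Limits of Smooth Curves}
\label{sec6}

We say that $p_A$ is a {\em limit in genus $g$} if a sequence of Krichever solutions of genus $g$ converges to it uniformly on a nonempty open subset of $\CC^3$, where they are all holomorphic.

Let $Y$ be a smooth projective curve, possibly disconnected, and let $Z$ consist of $n$ distinct labeled points that meet every component. Suppose that a line bundle $G$ on $Y$, trivialized along $Z$, satisfies
$$H^1(Y,G)=H^0(Y,G(-Z))=0\qquad\text{and}\qquad H^0(Y,G)|_Z=\ker A.$$
We then say that $Y$ {\em represents} $A$. Let $h(A)$ be the smallest $h$ such that $A$ is a limit of points in ${\rm Gr}(k,n)$ represented by curves of arithmetic genus $1-\chi(\cO_Y)=h$.

Loops and coloops of the matroid of $A$ can be removed without changing $p_A$, after rescaling the other columns. The following theorem therefore covers all nonzero solitons.

\begin{theorem}\label{thm:genus}
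Every soliton $p_A$ is a limit in genus $n-1+h(A)$. If $A$ has no loops or coloops, then it is not a limit in any smaller genus.
\end{theorem}

We recall the standard properties of Krichever solutions \cite{Kr,SW}. The data are a curve $X$, a point $P$, a local coordinate $z$, and a line bundle $L$ of degree $g-1$. Regluing $L$ at $P$ by $\exp[\xi(1/z)]$ gives line bundles $L_{x,y,t}$. The solution $p$ is holomorphic exactly where $H^0(L_{x,y,t})=0$. There, the normalized section of $L_{x,y,t}(P)$ is the Baker-Akhiezer function $\psi=\exp[\xi(1/z)](1+s_1z+\cdots)$, and $p=-2\partial s_1$. If $H^0(L)=0$, then the derivatives $\psi_j=\partial^j\psi|_{x=y=t=0}$ with $j\le J$ form a basis of $H^0(L((J+1)P))$. Each $f\in H^0(X,NP)$ determines an operator $D_f\in\cD(p)$ of order at most $N$ with $D_f\psi=f\psi$. The map $f\mapsto D_f$ is an injective ring homomorphism.

\begin{proof}
Suppose first that $A$ is represented by a curve $Y$ of arithmetic genus $h$. Glue $Y$ to $\PP^1$ by identifying $Z$ with $\kappa_1,\ldots,\kappa_n$. The result is connected of arithmetic genus $n-1+h$. Glue $G$ to $\cO(k-1)$ to get a line bundle $L$, and take $P=\infty$ and $z=1/\zeta$. The sections of $L_{x,y,t}$ are the functions $f\exp[\xi]$ with $\deg f<k$ whose values at $\kappa$ lie in $\ker A$. So $L_{x,y,t}$ has no cohomology wherever $\tau_A\ne0$, and the normalized section of $L_{x,y,t}(P)$ is $\cW\exp[\xi]$.

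The curve can be smoothed together with $P$, $z$ and $L$. By cohomology and base change, the normalized section varies holomorphically in the smoothing. The Krichever solutions thus converge to $p_A$, locally uniformly on $\{\tau_A\ne0\}$. A diagonal argument extends this to limits of represented points. This proves the first assertion.

For the second assertion, let $p_\nu\to p_A$ be Krichever solutions from data $(X_\nu,P_\nu,z_\nu,L_\nu)$ of genus $g$. Translating $(x,y,t)$ rescales the columns of $A$ and preserves $h(A)$. We may thus assume that $\tau_A(0)\ne0$ and that the convergence takes place near the origin. Fix
$$J=2g+n,\qquad N=2g+J,\qquad d=J+k.$$
The soliton polynomials $\psi_0,\ldots,\psi_J$ span $V=U_A\cap\CC[\zeta]_{\le d}$. This space contains $K\cdot\CC[\zeta]_{\le d-n}$, and it has no base points because $A$ has no coloops. It therefore maps $\PP^1$ birationally onto a curve $C\subset\PP^J$ of degree $d$. The sections $\psi_{\nu,0},\ldots,\psi_{\nu,J}$ embed $X_\nu$ in $\PP^J$ with degree $J+g$. Along a subsequence, these curves converge in the Hilbert scheme to some $X_\infty$.

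\smallskip\noindent
{\em Step 1: $C$ is a component of $X_\infty$ of multiplicity one.}
Apply Lemma \ref{lem:compact} to the spaces $\cE_\nu=\{D_f:f\in H^0(X_\nu,NP_\nu)\}$. Their limit $\cE$ satisfies the hypotheses of Lemma \ref{lem:rigid}. Choose a nonzero $a_\nu\in H^0(X_\nu,2gP_\nu)$ that vanishes on the divisor of $\psi_{\nu,0}$, which has degree $g$. For $j\le J$, the function $a_\nu\psi_{\nu,j}/\psi_{\nu,0}$ lies in $H^0(X_\nu,NP_\nu)$. Let $D_{\nu,j}\in\cE_\nu$ be its operator. After rescaling $a_\nu$ and passing to a subsequence, these converge to operators $D_0,\ldots,D_J\in\cE$, not all zero. Write $D_j\psi=\rho_j\psi$.

At the origin, $\partial^iD_{\nu,j}\psi_\nu$ equals $a_\nu\psi_{\nu,i}\psi_{\nu,j}/\psi_{\nu,0}$, which is symmetric in $i$ and $j$. As the $\psi_{\nu,l}$ are linearly independent, the coefficients of $\partial^iD_{\nu,j}-\partial^jD_{\nu,i}$ vanish at the origin. In the limit this gives $\rho_j\psi_i=\rho_i\psi_j$. Hence $(\rho_0:\cdots:\rho_J)$ parametrizes $C$.

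A form $H$ of large degree that vanishes on $X_\infty$ is a limit of forms $H_\nu$ that vanish on $X_\nu$. We have $H_\nu(D_{\nu,0},\ldots,D_{\nu,J})=0$, and so $H(\rho_0,\ldots,\rho_J)=0$. Thus $C\subset X_\infty$. The multiplicity is one because $2d>J+g$.

\smallskip\noindent
{\em Step 2: contracting the other components.}
Choose a disc in the Hilbert scheme, centered at $X_\infty$, whose other points are smooth connected curves. Resolve the singularities of the total space. The components of the special fiber other than the strict transform of $C$ have a negative definite intersection matrix. By \cite{Gr}, they can be contracted, and we obtain a normal surface $\mathcal X$. Its special fiber $X$ is Cohen-Macaulay and generically reduced. So $X$ is an integral curve of arithmetic genus $g$, with normalization $\pi:\PP^1\to X$. Extend $\cO(1)$ across the contracted points to a reflexive sheaf $\mathcal F$. This sheaf is flat over the disc. Its restriction $F$ to $X$ is torsion-free of rank one, with $\chi(F)=J+1$.

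The coordinates of $\PP^J$ generate a subsheaf $F'\subset F$. We identify it with the subsheaf of $\pi_*\cO(d)$ generated by $V$. Since $V$ has no base points, $F'$ contains $\mathfrak c\cdot\pi_*\cO(d)$, where $\mathfrak c$ is the conductor. The conductor defines a divisor of degree at most $2g$ on $\PP^1$. Hence the $k$-dimensional space $\CC[\zeta]_{\le d}/V$ surjects onto $\pi_*\cO(d)/F'$. This gives $\chi(F')\ge d+1-k=\chi(F)$. It follows that $F'=F$ and that the surjection is an isomorphism.

Since $d\ge2g+n$, polynomials of degree at most $d$ realize all jets along the conductor together with all values at the $\kappa_i$. So $F$ is cut out of $\pi_*\cO(d)$ precisely by the condition that the values at $\kappa$ lie in $\ker A$. The quotient is a direct sum over the singular points $s$ of $X$, and $A$ has no zero column. Therefore $A$ is a direct sum of blocks $A_s$, whose columns are the $\kappa_i$ in $\pi^{-1}(s)$.

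\smallskip\noindent
{\em Step 3: capping off the singular points.}
Let $s$ be a singular point whose block has $n_s\ge1$ columns. Let $m_s\ge n_s$ be its number of branches and $\delta_s$ its delta invariant. Choose a coordinate $\zeta_i$ centered on each branch, and a small circle $|\zeta_i|=\varrho$. After shrinking the disc, the family $\mathcal X$ is a product near these circles. There $\mathcal F$ has a trivialization that extends a given trivialization of $\cO(d)$ on each branch. On the branches at the $\kappa_i$ we use the standard one.

Cut $\mathcal X$ along the circles and keep the part containing $s$. Glue in the discs $\varrho\le|\zeta_i|\le\infty$, equipped with trivial line bundles. We obtain a proper flat family of curves. Its special fiber consists of $m_s$ projective lines joined at the singularity $s$. The nearby fibers $Y_s$ are thus smooth and connected of genus $\delta_s-m_s+1$. Mark the points $\zeta_i=\infty$ on the $n_s$ caps that belong to columns of $A_s$. On the other caps, twist the sheaf down by the point $\zeta_i=\infty$.

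On the special fiber, our sheaf is now the kernel of the map from $\cO_{\PP^1}^{\oplus n_s}\oplus\cO_{\PP^1}(-1)^{\oplus(m_s-n_s)}$ given by $A_s$. So its $H^1$ vanishes, and evaluation at the marked points identifies its $H^0$ with $\ker A_s$. By base change, the curves $Y_s$ represent matrices that converge to $A_s$. Their disjoint union represents matrices that converge to $A$. Its arithmetic genus $h$ satisfies
$$n-1+h\,=\,\sum_s\bigl(n_s-1+(\delta_s-m_s+1)\bigr)\,\le\,\sum_s\delta_s\,\le\,g.$$
This completes the proof.
\end{proof}

In particular, the smallest genus does not depend on $\kappa$. For general $A$, we can evaluate it.

\begin{theorem}\label{thm:min}
Let $2\le k\le n-2$. Every $(k,n)$-soliton is a limit in the genus $g_{\min}(k,n)$ given in (\ref{eq:quarter}). For any $\kappa$ and general $A$, it is not a limit in any smaller genus.
\end{theorem}

\begin{proof}
Let $r=n-k$. Up to column scaling, $\ker A$ is a configuration of $n$ points in $\PP^{r-1}$. If all $A_I\ne0$, then only connected curves can represent $A$. The points represented in genus $h$ form a constructible set. This set is dense exactly when a nonspecial curve of genus $h$ and degree $h+r-1$ passes through $n$ general points of $\PP^{r-1}$. By \cite[Corollary 1.4]{ALY}, that happens if and only if
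$$(r-2)\,n\,\le\,r(h+r-1)-(r-4)(h-1),$$
except for $(h,r)=(2,4)$ and $(2,6)$, where the condition is $n\le9$. For $r\le3$, curves are understood as maps, and the statement is classical.

The inequality simplifies to $(k-2)(r-2)\le4h$. The two exceptions matter only for $n=10$, where they force $h=3$. For the smallest admissible $h$, we have $h(A)\le h$ for all $A$, with equality for general $A$. Since $n-1+h=g_{\min}(k,n)$, the construction and the lower bound in Theorem \ref{thm:genus} give the result.
\end{proof}

Two questions remain open. First, Theorem \ref{thm:trop} concerns general $A$. The largest tropical genus needed by a special $(k,n)$-soliton lies between (\ref{eq:third}) and the bound $k(n-k)$ of Proposition \ref{prop:all}, and we have not determined it. Second, $\theta_{\mathcal C}$ may vanish along the entire KP flow. A family of Mumford curves can then still converge to a soliton, through terms of higher order in $\e$. Our results place the smallest genus of such a family, for general $A$, between (\ref{eq:quarter}) and (\ref{eq:third}).

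\end{document}
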